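\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bform}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathcal D}
\newcommand{\w}{\wedge}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Exact Courant algebroids, Manin pairs\\ and doubles of Lie bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
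\maketitle

\begin{abstract}
Roytenberg showed that the double of a quasi-Lie bialgebroid is a Courant algebroid, and that all exact Courant algebroids are obtained in this way. We prove that ordinary Lie bialgebroids suffice: every exact Courant algebroid, over any manifold and with any \v Severa class, is the double of a Lie bialgebroid.

Next, we treat arbitrary quasi-Lie bialgebroids. We show that any Dirac structure $A$ in any Courant algebroid acquires a Dirac complement after pullback to the total space of $A^*$, and also after multiplication by the standard Courant algebroid of a Euclidean space. As an application, every quasi-Poisson groupoid is Morita equivalent to a Poisson groupoid.

Finally, we prove that the number of dimensions added by the pullback, namely the rank of $A$, is optimal in every rank greater than two.
\end{abstract}

\section{Introduction}

Liu, Weinstein and Xu \cite{LWX} abstracted the notion of a Courant algebroid from the bracket of T.~Courant \cite{Cou} in order to have a Drinfeld double for Lie bialgebroids. They proved that a Courant algebroid $E$ is such a double exactly when it is the direct sum of two Dirac subbundles. Roytenberg \cite{Roy} then described the double by a cubic hamiltonian on an even symplectic supermanifold. By allowing two more terms in the hamiltonian he extended the doubling theorem to \emph{quasi-Lie bialgebroids}, where only one of the summands has to be Dirac, and to \emph{proto-bialgebroids}, where neither has to be; see also \cite{Roy2,KS}. His principal examples were the \emph{exact} Courant algebroids, which \v Severa \cite{Sev} had classified by a class in $H^3(M,\R)$. Each of them is the double of a quasi-Lie bialgebroid.

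Whether the extra terms are needed to obtain a given $E$ is a separate question, because $E$ has many splittings. The closest work on it is that of Ariel, Rubio and Zambon \cite{ARZ}, who ask when a given Dirac structure has a Dirac complement. They prove that in an exact Courant algebroid complements exist locally, construct a cohomological obstruction in general, and give many examples without complements. The basic one is classical: $T^*M$ has a Dirac complement only if the \v Severa class vanishes. They also point out that the three-torus with an invariant volume form is nevertheless a double \cite[Example 2.8]{ARZ}; the two Dirac structures there come from a pair of complementary foliations.

In this paper we show that no condition on the manifold or on the class is needed: \emph{every exact Courant algebroid is the double of a Lie bialgebroid} (Theorem \ref{thm:exact}). In other terminology \cite{Wade}, generalized paracomplex structures exist on every manifold for every background 3-form. The idea is to concentrate the 3-form near a family of submanifolds of codimension two, and to rotate the pair $(TM,T^*M)$ in the normal planes, where integrability is automatic, until the 3-form vanishes on the leaves of both members.

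For general quasi-Lie bialgebroids the corresponding statement fails already over a point \cite[Example 2.9]{ARZ}. It becomes true if the base is thickened. We prove that \emph{for any Dirac structure $A$ of rank $r$ in any Courant algebroid, the pullback of $A$ along $A^*\to M$ has a Dirac complement} (Theorem \ref{thm:pullback}). One can also use a trivial bundle of larger rank. It follows that every $(+1)$-shifted Poisson differentiable stack in the sense of \cite{BCLX} is presented by an ordinary Poisson groupoid (Corollary \ref{cor:groupoid}). Furthermore, \emph{for every $r\ge3$ the fibre dimension $r$ cannot be lowered} (Theorem \ref{thm:sharp}); for $r\le 2$ no thickening is required. Proto-bialgebroids, by contrast, give Courant algebroids that no thickening turns into doubles of Lie bialgebroids (Example \ref{eg:proto}).

Some of the ideas have precedents. Over a point, our complement is a dynamical twist. The use of extra parameters to cancel a cubic term is familiar from the theory of dynamical $r$-matrices \cite{EV,AM,PP}, which was related to Dirac structures in \cite{LX}. We produce the complement from the flow of a tautological section. This device is borrowed from the spray construction of symplectic realizations and dual pairs \cite{CM,FM}, with the difference that our section takes values in a non-integrable complement of the Dirac structure.

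The plan is the following. Section \ref{sec:prelim} collects definitions. Section \ref{sec:exact} deals with exact Courant algebroids, using a normal form for the \v Severa class that is established in Section \ref{sec:normal}. Section \ref{sec:quasi} treats arbitrary Dirac structures, and Section \ref{sec:sharp} proves optimality. All manifolds are smooth, real, Hausdorff, second countable and without boundary, and $n$ denotes the dimension of the base $M$.

\section{Courant algebroids and their splittings}\label{sec:prelim}

We use the non-skew-symmetric definition of \cite{Roy}.

\begin{defn}
A \emph{Courant algebroid} is a vector bundle $E\to M$ with a nondegenerate symmetric form $\bform{\cdot}{\cdot}$, a bundle map $\rho:E\to TM$ and a bilinear operation $\circ$ on sections, such that
\begin{enumerate}
\item $e_1\circ(e_2\circ e_3)=(e_1\circ e_2)\circ e_3+e_2\circ(e_1\circ e_3)$;
\item $\rho(e_1\circ e_2)=[\rho e_1,\rho e_2]$;
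\item $e_1\circ fe_2=f(e_1\circ e_2)+(\rho(e_1)f)e_2$;
\item $e_1\circ e_2+e_2\circ e_1=\DD\bform{e_1}{e_2}$, where $\DD=\rho^*d$;
\item $\rho(e_1)\bform{e_2}{e_3}=\bform{e_1\circ e_2}{e_3}+\bform{e_2}{e_1\circ e_3}$.
\end{enumerate}
\end{defn}

Properties 3 and 4 give
\begin{equation}\label{eq:leibniz}
(fe_1)\circ e_2=f(e_1\circ e_2)-(\rho(e_2)f)e_1+\bform{e_1}{e_2}\DD f .
\end{equation}
A subbundle $L$ is \emph{Lagrangian} if $L=L^\perp$. In that case $\bform{e_1\circ e_2}{e_3}$ defines a section $\Upsilon_L$ of $\bigwedge^3L^*$. If $\Upsilon_L=0$, then $L$ is a \emph{Dirac structure} and $(E,L)$ is a \emph{Manin pair}. In particular, a Lagrangian subbundle of rank at most two is always Dirac. Every Lagrangian subbundle has a Lagrangian complement (see e.g.\ \cite[Proposition 2.19]{ARZ}).

\begin{fact}[\cite{LWX,Roy,Roy2}]\label{fact:double}
A splitting of $E$ into two Lagrangian subbundles exhibits $E$ as the double of a proto-bialgebroid. This is a quasi-Lie bialgebroid if one summand is Dirac, and a Lie bialgebroid if both are.
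\end{fact}

Keeping the Dirac summand and changing its complement is called \emph{twisting} the quasi-Lie bialgebroid.

\begin{example}
For a closed 3-form $H$, let $\TT M_H$ be $TM\oplus T^*M$ with the form $\bform{X+\xi}{Y+\eta}=\xi(Y)+\eta(X)$, the projection to $TM$ as anchor, and
\[
(X+\xi)\circ(Y+\eta)=[X,Y]+L_X\eta-i_Yd\xi+H(X,Y,\cdot).
\]
We write $\TT M$ if $H=0$. A Courant algebroid is \emph{exact} if $0\to T^*M\to E\to TM\to0$ is exact. By \cite{Sev}, it is then isomorphic to $\TT M_H$, where $H$ is any representative of a well-defined class in $H^3(M,\R)$.
\end{example}

Passing from $\TT M$ to $\TT M_H$ adds $H(\rho e_1,\rho e_2,\rho e_3)$ to $\Upsilon_L$. This proves the following.

\begin{lem}\label{lem:twist}
If $L\subset\TT M$ is a Dirac structure and $H$ restricts to zero on $\rho(L_x)$ for every $x\in M$, then $L$ is also a Dirac structure in $\TT M_H$.
\end{lem}

We shall also need the \emph{pullback} of $E$ along a submersion $p:P\to M$ \cite{LBM}. It is the Courant algebroid
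\[
p^!E=\frac{\{(e,X,\alpha)\in p^*E\oplus TP\oplus T^*P:\ \rho e=p_*X\}}{\{(\rho^*\lambda,0,-p^*\lambda):\ \lambda\in T^*M\}}
\]
over $P$, with anchor $X$. Wherever $p$ is written as a projection $U\times F\to U$, it is the direct product $E|_U\times\TT F$. The construction is natural for diffeomorphisms commuting with the maps to $M$. A Dirac structure $A\subset E$ pulls back to the Dirac structure $p^!A$ formed by the classes of the triples $(a,X,0)$ with $a\in A$; locally $p^!A=A|_U\times TF$.

\section{Exact Courant algebroids as doubles}\label{sec:exact}

We begin with the neighborhoods in which the 3-form will be concentrated. Let $D_R\subset\R^2$ be the open disc of radius $R$ about the origin.

\begin{defn}
A \emph{tube} of radius $R$ in $M$ is an open set $U$ with a diffeomorphism $U\cong N\times D_R$ such that $N\times K$ is closed in $M$ for every compact $K\subset D_R$. We denote by $z=(x,y)$ the projection to $D_R$, and put $X=\partial/\partial x$, $Y=\partial/\partial y$. The sets $\{q\}\times D_R$ are the \emph{discs} of the tube, and the sets $N\times\{z\}$ are its \emph{slices}.

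A locally finite family of tubes $U_i\cong N_i\times D_R$ is a \emph{commuting system} if, for $i\ne j$, the fields $X_i,Y_i$ annihilate $z_j$ and commute with $X_j,Y_j$ on $U_i\cap U_j$.
\end{defn}

A commuting system remains one when its radius is decreased.

\begin{lem}\label{lem:product}
In a commuting system, a disc of $U_i$ that meets $U_j$, $j\neq i$, lies in one slice of $U_j$. Every nonempty intersection $U_I=\bigcap_{i\in I}U_i$ is a product $N_I\times(D_R)^I$, in which the $z_i$ are the projections and the $X_i,Y_i$ are the coordinate vector fields. In particular $|I|\le n/2$.
\end{lem}

\begin{proof}
The intersection of the disc with a slice of $U_j$ is closed in the disc, since slices are closed in $M$. It is open, since $X_i$ and $Y_i$ annihilate $z_j$. This proves the first statement.

Thus one can move along the discs of any $U_i$, $i\in I$, without leaving $U_I$ and without changing the other $z_j$. These motions commute, because the vector fields do. Applying them to the points of $N_I=\{z_i=0 \text{ for all } i\in I\}$ gives the product decomposition.
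\end{proof}

The next statement is proved in Section \ref{sec:normal}.

\begin{prop}\label{prop:normal}
Every class in $H^3(M,\R)$ has a representative
\begin{equation}\label{eq:normal}
H=\sum_k f(z_k)\,dx_k\w dy_k\w\beta_k .
\end{equation}
Here $(U_k)$ is a commuting system of radius $1$, $f$ is a compactly supported smooth function on $D_1$, and $\beta_k$ is a closed 1-form on $U_k$ with $\beta_k(X_i)=\beta_k(Y_i)=0$ on $U_i\cap U_k$ for all $i$.
\end{prop}

\begin{thm}\label{thm:exact}
Every exact Courant algebroid is the direct sum of two Dirac structures, and hence is the double of a Lie bialgebroid.
\end{thm}

\begin{proof}
We may assume that $E=\TT M_H$ with $H$ as in (\ref{eq:normal}). Choose a compactly supported smooth function $u:D_1\to[0,1]$ equal to $1$ on the support of $f$.

\emph{Step 1: the disc.} In $\TT D_1$ consider
\[
A_0=\spn\{(1-u)X+u\,dy,\ (1-u)Y-u\,dx\},\qquad
B_0=\spn\{dx+uY,\ dy-uX\}.
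\]
Both are isotropic. The matrix of pairings between the two frames is $1-u+u^2$ times the identity, and $1-u+u^2>0$. So $A_0$ and $B_0$ are complementary Lagrangian subbundles. They are Dirac because they have rank two. Where $u=0$ they are the tangent and the cotangent space, and where $u=1$ we have $\rho(A_0)=0$.

\emph{Step 2: gluing.} For $q\in M$ let $I=I(q)=\{i:q\in U_i\}$, with $U_\emptyset=N_\emptyset=M$. Using $U_I=N_I\times(D_1)^I$, define $A_q$ and $B_q$ to be the fibres at $q$ of
\begin{equation}\label{eq:AB}
TN_I\times\prod_{i\in I}A_0\qquad\text{and}\qquad T^*N_I\times\prod_{i\in I}B_0 .
\end{equation}
These fibres are unchanged if an index $i$ with $u(z_i(q))=0$ is removed from $I$. The supports of the functions $u(z_j)$ form a locally finite family of closed subsets of $M$, so all $u(z_j)$ with $j\notin I(q)$ vanish near $q$. Therefore $A$ and $B$ are given by (\ref{eq:AB}), with $I$ fixed, on a whole neighborhood of $q$. A product of Dirac structures is Dirac. Hence $A$ and $B$ are smooth complementary Dirac structures in the untwisted algebroid $\TT M$.

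\emph{Step 3: the 3-form.} Suppose that the $k$-th term of (\ref{eq:normal}) is nonzero at $q$. Then $u(z_k(q))=1$, so $dx_k$ and $dy_k$ vanish on $\rho(A_q)$. On the other hand, $\rho(B_q)$ is contained in the span of the $X_i,Y_i$ with $i\in I(q)$, and $\beta_k$ vanishes there. Thus $H$ restricts to zero on both $\rho(A_q)$ and $\rho(B_q)$. By Lemma \ref{lem:twist}, $A$ and $B$ are Dirac structures in $\TT M_H$, and Fact \ref{fact:double} applies.
\end{proof}

\begin{rem}
The summand $B$ is the graph of the bivector field $\sum_k u(z_k)X_k\w Y_k$. By Step 2, this is an ordinary Poisson structure.
\end{rem}

\begin{example}
On a closed connected oriented 3-manifold one tube suffices. Take any embedded solid torus $S^1\times D_1$, with angle $\theta$, and $H=f\,dx\w dy\w d\theta$; the integral of $H$ can be any real number. In particular $\TT SU(2)$ twisted by the Cartan 3-form, one of the examples in \cite{Roy}, is the double of a Lie bialgebroid.
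\end{example}

\section{Proof of the normal form}\label{sec:normal}

The proof of Proposition \ref{prop:normal} has two parts. A variant of the Pontryagin--Thom construction localizes the class in codimension two, and an induction makes the resulting tubes commute.

\begin{defn}
A \emph{datum} on a space $S$ is a triple $(V,g,b)$, where $V\subset S$ is open, $b\in H^1(V,\R)$, and $g:V\to\R^2$ is a continuous map such that $g^{-1}(K)$ is closed in $S$ for every compact $K$. Let $\tau\in H^2(\R^2,\R^2\setminus0)$ be the orientation class. The \emph{class} $[V,g,b]$ of the datum is the image of $g^*\tau\cup b$ under
\[
H^3(V,V\setminus g^{-1}(0))\cong H^3(S,S\setminus g^{-1}(0))\longrightarrow H^3(S,\R).
\]
\end{defn}

Data and their classes pull back under continuous maps. If $g':V\to\R^2$ is continuous and $|g'-g|\le C$, then $(V,g',b)$ is a datum with the same class, because the linear homotopy from $g$ to $g'$ has no zeros outside the closed set $\{|g|\le C\}$. So on a manifold we may take $g$ smooth, and we may subtract a constant from it.

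If $0$ is a regular value of $g$, then $g^*\tau$ is the Thom class of $N=g^{-1}(0)$. Suppose that $N$ is the central slice of a tube $U\subset V$ inducing the same coorientation. Then $[V,g,b]$ is represented by
\begin{equation}\label{eq:thom}
f(z)\,dx\w dy\w\beta ,
\end{equation}
where $f$ is any compactly supported function on the disc with integral $1$, and $\beta$ is any closed 1-form on $U$ representing $b|_U$.

\begin{lem}\label{lem:PT}
For every $\eta\in H^3(M,\R)$ there is a finite or infinite sequence of data $(V_k,g_k,b_k)$ on $M$ such that the family $(V_k)$ is locally finite and $\eta=\sum_k[V_k,g_k,b_k]$ on every 3-cycle.
\end{lem}

\begin{proof}
Let $Z$ be a mapping telescope of circles of type $K(\Q,1)$; its reduced integral homology is $\Q$, in degree one. Write $S^2=\R^2\cup\{\infty\}$ and
\[
T=(Z\times S^2)/(Z\times\{\infty\})\simeq S^2\vee\Sigma^2Z .
\]
The space $\Sigma^2Z$ is simply connected and its reduced homology is $\Q$, in degree three. It is therefore the rationalization of $S^3$. Since $\pi_i(S^3)$ is finite for $i>3$ \cite{Se1}, it is a $K(\Q,3)$.

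On $T$ we have the datum consisting of $Z\times\R^2$, its projection to $\R^2$, and a nonzero element of $H^1(Z,\Q)$. The complement of $Z\times\{0\}$ in $T$ is contractible, so the class $\iota$ of this datum is a nonzero element of $H^3(T,\Q)=H^3(\Sigma^2Z,\Q)\cong\Q$. Consequently every class in $H^3(M,\Q)$ is the pullback of $\iota$ by a map $M\to\Sigma^2Z\to T$. If the class vanishes on a subcomplex of a triangulation of $M$, then by homotopy extension the map can be chosen to send this subcomplex to the base point of $T$.

Now exhaust $M$ by finite subcomplexes $\emptyset=M_0\subset M_1\subset\cdots$. Regard $\eta$ as a homomorphism $H_3(M,\Z)\to\R$. Its image is countable; let $(\lambda_k)$ be a basis of its span over $\Q$. Then $\eta=\sum\lambda_k\eta_k$, with $\eta_k\in\operatorname{Hom}(H_3(M,\Z),\Q)=H^3(M,\Q)$. As $H_3(M_l,\Z)$ is finitely generated, only finitely many $\eta_k$ are nonzero on a given $M_l$. So $\eta_k$ vanishes on some $M_{l(k)}$, where $l(k)\to\infty$ if the sequence is infinite. By the previous paragraph, $\eta_k$ is the class of a datum $(V_k,g_k,b'_k)$ with $V_k\cap M_{l(k)}=\emptyset$. Put $b_k=\lambda_kb_k'$.
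\end{proof}

From now on we assume, as we may, that $M$ is connected. We fix a complete Riemannian metric $h_0$, to which all distances refer.

\begin{lem}\label{lem:collapse}
Let $(U_i)$ be a commuting system of radius $R$, and let $0<R'<R$. There exist a smooth map $c:M\to M$ and a Riemannian metric $h$ on $M$ such that:
\begin{enumerate}
\item $c$ is homotopic to the identity through maps sending each $U_i$ into itself;
\item $c(q)$ is reached from $q$ by moving along at most $n/2$ discs;
\item on each $N_i\times D_{R'}$, the map $c$ is independent of $z_i$, and $h$ is the product of a metric on $N_i$ with the Euclidean metric.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a closed disc $K$ about $0$ of radius strictly between $R'$ and $R$, and a smooth map $\kappa:D_R\to D_R$ that is zero on $D_{R'}$ and the identity outside $K$. Let $c_i$ be $\id\times\kappa$ on $U_i$ and the identity elsewhere. It is smooth because $N_i\times K$ is closed. By Lemma \ref{lem:product}, the $c_i$ preserve every tube and its complement, and they commute. Let $c$ be their composition, which is locally a finite one. Replacing $\kappa$ by $(1-t)\id+t\kappa$ gives property 1. Property 2 is clear. Since $c_i$ can be applied first, $c$ is independent of $z_i$ on $N_i\times D_{R'}$.

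Take a compactly supported smooth $\chi\ge0$ on $D_R$ with $\chi=1$ on $K$, and set
\[
h=c^*h_0+\sum_i\chi(z_i)(dx_i^2+dy_i^2).
\]
Given $q$, let $J=\{i:q\in N_i\times K\}$. Near $q$ we have $c=\id\times\kappa^J$ in the decomposition $U_J=N_J\times(D_R)^J$. If $v\in T_qM$ and $h(v,v)=0$, then $dz_i(v)=0$ for $i\in J$ and $c_*v=0$, whence $v=0$. So $h$ is positive definite. On $N_i\times D_{R'}$ the $i$-th term of the sum is $dx_i^2+dy_i^2$. The remaining terms of $h$ are pulled back from $N_i$: for $c^*h_0$ this was just shown, and for the others it follows from Lemma \ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
Take data $(V_k,g_k,b_k)$ as in Lemma \ref{lem:PT}, with $g_k$ smooth, and put $R_k=2+1/k$. We construct tubes inductively. After the $k$-th step, $U_1,\dots,U_k$ will be a commuting system of radius $R_k$, the earlier tubes having only been shrunk, and:
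\begin{itemize}
\item[(a)] all discs have diameter at most $1$;
\item[(b)] every point of $U_k$ is within distance $n$ of $V_k$;
\item[(c)] $[V_k,g_k,b_k]$ is represented by a form (\ref{eq:thom}) in $U_k$.
\end{itemize}
Empty tubes are allowed.

\emph{Step 1: the new tube.} Apply Lemma \ref{lem:collapse} to $U_1,\dots,U_{k-1}$ with $R'=R_k$, and then shrink these tubes to radius $R_k$. (For $k=1$ take $c=\id$ and $h=h_0$.) By (a), $c$ moves points by at most $n$, so it is proper. Let $(V,g,b)$ be the pullback of $(V_k,g_k,b_k)$ by $c$; it has the same class. By Sard's theorem we can subtract a constant from $g$ so that $0$ is a regular value. Then $N_k=g^{-1}(0)$ is a submanifold, closed in $M$.

Let $\xi_1,\xi_2$ be the $h$-gradients of the components of $g$. For $q\in N_k$ and small $w\in\R^2$, let $\psi(q,w)\in V$ be the image of $q$ under the time-one flow of $w_1\xi_1+w_2\xi_2$. The fields $\xi_1,\xi_2$ give a positively oriented frame of the normal bundle of $N_k$. By the tubular neighborhood theorem there is a positive continuous function $\epsilon_0$ on $N_k$ such that $\psi$ is an open embedding on $\{|w|<\epsilon_0(q)\}$, with $\psi(q,w)$ within distance $1/2$ of $q$. Since $c|_{N_k}$ is proper, there is a positive smooth function $\epsilon$ on $M$ with $R_k\,\epsilon(c(q))\le\epsilon_0(q)$ for all $q\in N_k$. Define
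\[
\Psi:N_k\times D_{R_k}\to V,\qquad \Psi(q,w)=\psi\bigl(q,\epsilon(c(q))w\bigr).
\]
For compact $K$ the restriction of $\Psi$ to $N_k\times K$ is a proper map to $M$, because $N_k$ is closed and points are moved a bounded distance. So the image $U_k$ of $\Psi$ is a tube. It satisfies (a) and (c), and (b) holds because $V=c^{-1}(V_k)$.

\emph{Step 2: commutation.} Let $i<k$. By Lemma \ref{lem:collapse}, $V\cap U_i$ is a union of discs of $U_i$, the functions $g$ and $\epsilon\circ c$ are independent of $z_i$ there, and $h$ is a product. Hence $N_k\cap U_i=N'\times D_{R_k}$ for some $N'\subset N_i$, and $\xi_1,\xi_2$ are tangent to the slices of $U_i$ and independent of $z_i$. Slices are closed, so a trajectory that meets a slice stays in it in both time directions. Therefore $\Psi(q,w)\in U_i$ if and only if $q\in U_i$, and for $q=(q',z)\in N'\times D_{R_k}$ we have
\[
\Psi((q',z),w)=(\Psi'(q',w),z)\in N_i\times D_{R_k}
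\]
for some map $\Psi'$. Thus $(q',z,w)$ are product coordinates on $U_i\cap U_k$ in which $z_i=z$, $z_k=w$, and $X_i,Y_i,X_k,Y_k$ are coordinate fields. This completes the induction.

\emph{Step 3: the 1-forms.} Shrink all the tubes to radius $2$. By (b) and the completeness of $h_0$ they are locally finite, so they form a commuting system. Let $\beta'_k$ be the closed 1-form on $U_k$ given by (c). Apply Lemma \ref{lem:collapse} once more, with $R'=1$, and put $\beta_k=c^*\beta_k'$. This form is cohomologous to $\beta'_k$ on $U_k$, and it annihilates $X_i,Y_i$ where $|z_i|<1$. Now shrink the tubes to radius $1$, and take $f$ supported in $D_1$ with integral $1$. The locally finite sum (\ref{eq:normal}) is closed and has the same periods as the given class, so it represents that class.
\end{proof}

\section{From quasi-bialgebroids to bialgebroids}\label{sec:quasi}

We now let $E$ be an arbitrary Courant algebroid, $A\subset E$ a Dirac structure of rank $r$, and $B\cong A^*$ a Lagrangian complement. The plan is to pull $A$ back to the total space of $B$ and to move it off itself by an inner automorphism. To cover trivial bundles at the same time, we allow an auxiliary summand $K$.

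\begin{lem}\label{lem:flow}
Let $K\to M$ be a vector bundle and let $p:W=B\oplus K\to M$. Suppose that $q$ is a smooth map from a neighborhood of the zero section to a manifold, and that at each point of the zero section the derivative of $q$ along the fibre is surjective with kernel $B$. Then $p^!A$ has a Dirac complement in $p^!E$.
\end{lem}

\begin{proof}
It suffices to find a complement near the zero section. Indeed, any neighborhood of it contains the unit ball bundle of some fibre metric, and $w\mapsto w/\sqrt{1+|w|^2}$ maps $W$ diffeomorphically onto that ball bundle while commuting with $p$.

Along the zero section $TW=TM\oplus W$, and we identify
\[
p^!E|_M=E\oplus W\oplus W^*,\qquad [(e,(v,w),(\lambda,\mu))]\longmapsto(e+\rho^*\lambda,\,w,\,\mu).
\]
This agrees with the product decomposition given by any linear local trivialization of $W$. We have $p^!A|_M=A\oplus W\oplus0$.

\emph{Step 1: a Dirac structure.} Near the zero section $(p,q)$ is a submersion. Let $L_0\subset p^!E$ consist of the classes of the triples $(a,X,\alpha)$ with $a\in A$, $X\in\ker q_*$ and $\alpha|_{\ker q_*}=0$. In local coordinates $U\times\R^r\times\R^l$ in which $p$ and $q$ are the first and last projections, $L_0=A|_U\times T\R^r\times T^*\R^l$. So $L_0$ is Dirac. (If $K=0$, it is just $p^!A$.)

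Along the zero section, $\ker q_*=\{(v,b+jv):v\in TM,\ b\in B\}$ for a bundle map $j:TM\to K$. Its annihilator is $\{(-j^*\kappa,\kappa):\kappa\in K^*\}$. Hence
\begin{equation}\label{eq:L0}
L_0|_M=\{(a-\rho^*j^*\kappa,\ b+j\rho a,\ \kappa):\ a\in A,\ b\in B,\ \kappa\in K^*\}.
\end{equation}

\emph{Step 2: an automorphism.} Let $s:W\to E$ be the projection to $B$ followed by the inclusion. Its transpose $s^*:E\to W^*$ takes values in the summand $B^*$, and $s^*s=0$ because $B$ is isotropic. In a local frame $(w_i)$ of $W$, with fibre coordinates $t^i$, consider the section $\sigma=\sum t^i s(w_i)$ of $p^!E$. It vanishes on the zero section. By (\ref{eq:leibniz}), the operator $\sigma\circ\cdot$ acts there as the endomorphism
\[
Q(e,w,\mu)=(-sw,\ 0,\ s^*e).
\]
This does not depend on the frame. A partition of unity on $M$ therefore gives a global section $\sigma$ with the same two properties.

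By properties 1, 3 and 5 of a Courant algebroid, $\sigma\circ\cdot$ is an infinitesimal automorphism of $p^!E$. It integrates to a local flow of automorphisms covering the flow of the anchor of $\sigma$. The latter fixes the zero section pointwise, so the flow is defined for times in $[-1,1]$ on a neighborhood of the zero section. Its map at time $1$ or $-1$, according to the sign convention, is an automorphism $\Phi$ acting on $p^!E|_M$ by $\exp Q$. Since $s^*s=0$, we have $Q^2=0$ and $\exp Q=1+Q$.

\emph{Step 3: transversality.} The subbundle $L=\Phi(L_0)$ is a Dirac structure near the zero section. By (\ref{eq:L0}), $L|_M$ consists of the elements
\[
\bigl(a-\rho^*j^*\kappa-b,\quad b+j\rho a,\quad \kappa+s^*(a-\rho^*j^*\kappa)\bigr).
\]
Suppose that such an element lies in $A\oplus W\oplus0$. The $K^*$-part of the last entry gives $\kappa=0$. Its $B^*$-part gives $s^*a=0$, so $a\in A\cap B^\perp=0$. The first entry then gives $b\in A\cap B=0$. Thus $L$ is complementary to $p^!A$ along the zero section, and hence near it.
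\end{proof}

\begin{thm}\label{thm:pullback}
Let $A$ be a Dirac structure of rank $r$ in a Courant algebroid $E$ over an $n$-manifold $M$.
\begin{enumerate}
\item For the projection $p:A^*\to M$, the Dirac structure $p^!A$ has a Dirac complement in $p^!E$.
\item For $m=r+2n$, the Dirac structure $A\times T\R^m$ has a Dirac complement in $E\times\TT\R^m$.
\end{enumerate}
In particular, if $E$ is the double of a quasi-Lie bialgebroid, then $p^!E$ and $E\times\TT\R^m$ are doubles of Lie bialgebroids.
\end{thm}

\begin{proof}
For (1), apply Lemma \ref{lem:flow} with $K=0$ and $q$ the map to a point.

For (2), the bundle $B\oplus TM$ has rank $r+n$, so it embeds in the trivial bundle of rank $m$. Write $M\times\R^m=B\oplus TM\oplus\nu$ and $K=TM\oplus\nu$. Then $K$ is the tangent bundle of the total space of $\nu$, restricted to $M$. Choose a Riemannian metric on this total space and put $q(b,k)=\exp k$. The hypothesis of Lemma \ref{lem:flow} holds.
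\end{proof}

Part (2) has a global counterpart. Let $G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$. A \emph{quasi-Poisson structure} on $G$ consists of a multiplicative bivector field $\Pi$ and a section $\Lambda$ of $\bigwedge^3A$ with
\[
\tfrac12[\Pi,\Pi]=\overrightarrow\Lambda-\overleftarrow\Lambda,\qquad[\Pi,\overrightarrow\Lambda]=0,
\]
where the arrows denote right and left invariant extension. When $\Lambda=0$ this is a Poisson groupoid. We use the following results.

\begin{fact}[{\cite[Section 4]{ILX}, \cite{Roy2}}]\label{fact:twist}
A quasi-Poisson structure induces a quasi-Lie bialgebroid $(A,\delta,\Lambda)$. For a section $t$ of $\bigwedge^2A$, the twist
\[
\Pi^t=\Pi+\overrightarrow t-\overleftarrow t,\qquad \Lambda^t=\Lambda+\delta t+\tfrac12[t,t]
\]
is again a quasi-Poisson structure. The Lagrangian complements of $A$ in the double are parametrized, as graphs, by the sections $t$, and the Dirac complements are those with $\Lambda^t=0$.
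\end{fact}

In \cite{BCLX}, a Morita morphism of quasi-Poisson groupoids is a Morita morphism of Lie groupoids under which some twist of the first structure projects to the second. The resulting equivalence classes are the $(+1)$-shifted Poisson differentiable stacks.

\begin{cor}\label{cor:groupoid}
Every quasi-Poisson groupoid $G\rightrightarrows M$ is Morita equivalent to a Poisson groupoid. The latter can be taken to be the product of $G$ with the pair groupoid of $\R^m$, where $m=\dim G+\dim M$.
\end{cor}

\begin{proof}
Extend $(\Pi,\Lambda)$ to $G\times\R^m\times\R^m$ by taking the zero structure on the pair groupoid. The projection to $G$ is a Morita morphism under which the extension projects to $(\Pi,\Lambda)$. If $E$ is the double of $(A,\delta,\Lambda)$, the Manin pair of the product is $(E\times\TT\R^m,A\times T\R^m)$. Since $m=r+2n$, Theorem \ref{thm:pullback} and Fact \ref{fact:twist} give a twist of the extension with $\Lambda^t=0$.
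\end{proof}

\section{Optimality of the fibre dimension}\label{sec:sharp}

For $r\le2$ every Lagrangian complement is Dirac, and no pullback is needed. We now show that in all other ranks Theorem \ref{thm:pullback}(1) is sharp. The examples have zero anchor, so that $\circ$ is a fibrewise Lie bracket. For such $E$ and a submersion $p:P\to M$ with vertical bundle $V$, we have $p^!E=p^*E\oplus V\oplus V^*$.

\begin{lem}\label{lem:pointwise}
Suppose that $E$ has zero anchor and that $L\subset p^!E$ is Dirac. If $(e_i,0,\alpha_i)$, $i=1,2,3$, belong to one fibre of $L$, then $\bform{e_1\circ e_2}{e_3}=0$.
\end{lem}

\begin{proof}
Extend the three elements to sections $l_i=(e_i,X_i,\alpha_i)$ of $L$, and write $p$ locally as a projection. The $E$-component of $l_1\circ l_2$ is $e_1\circ e_2+X_1e_2-X_2e_1$, where the first term is the fibrewise bracket. The $V$-component is $[X_1,X_2]$, and the $V^*$-component is paired with $X_3$. All the $X_i$ vanish at the given point, so there $0=\bform{l_1\circ l_2}{l_3}=\bform{e_1\circ e_2}{e_3}$.
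\end{proof}

The obstruction will be a Stiefel--Whitney class. We use the standard properties of these classes \cite{MS} and a result of Serre.

\begin{fact}[\cite{Se2}]\label{fact:serre}
If a homogeneous ideal of $\F_2[a_1,\dots,a_r]$ is stable under the substitution $a_i\mapsto a_i+a_i^2$, then its zero set over $\overline{\F}_2$ is a union of linear subspaces defined over $\F_2$. In particular, a nonzero homogeneous polynomial $F(a)$ that divides $F(a+a^2)$ is a product of linear forms over $\F_2$.
\end{fact}

\begin{lem}\label{lem:SW}
Let $\gamma$ be the tautological bundle over the Grassmannian $\mathrm{Gr}_r(\R^{4r})$. The total Stiefel--Whitney class of any vector bundle $V$ of rank less than $r$ over this Grassmannian is a power of $1+w_1(\gamma)$.
\end{lem}

\begin{proof}
In degrees at most $3r$, the mod $2$ cohomology of the Grassmannian is the ring of symmetric polynomials in variables $a_1,\dots,a_r$ of degree one. We have $w_1(\gamma)=\sum a_i$, and the total Steenrod square is the substitution $a_i\mapsto a_i+a_i^2$. Let $F=w_d(V)$ be the highest nonzero Stiefel--Whitney class of $V$, so that $d<r$. Wu's formula gives $Sq^iF=w_i(V)F$ for all $i$, that is,
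\[
F(a+a^2)=w(V)\,F(a).
\]
By Fact \ref{fact:serre}, $F=\ell_1\cdots\ell_d$ with nonzero linear forms $\ell_j$, and then $w(V)=\prod(1+\ell_j)$. Since $F$ is symmetric, the set of the $\ell_j$ is stable under permutations of the variables. A linear form involving exactly $k$ variables, $0<k<r$, has an orbit of size $\binom rk\ge r>d$. So every $\ell_j$ equals $a_1+\dots+a_r$.
\end{proof}

\begin{thm}\label{thm:sharp}
For every $r\ge3$ there is a Courant algebroid $E\to M$ with a Dirac structure $A$ of rank $r$ that has the following property. If $p:P\to M$ is a vector bundle, or any submersion admitting a section, with fibres of dimension less than $r$, then $p^!A$ has no Dirac complement in $p^!E$.
\end{thm}

\begin{proof}
Let $M$ be the total space of $\bigwedge^3\gamma\to\mathrm{Gr}_r(\R^{4r})$. Let $A$ be the pullback of $\gamma$ to $M$, and $\phi$ the tautological section of $\bigwedge^3A$. Give $E=A\oplus A^*$ the canonical form, the zero anchor and the bracket
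\[
(a_1+\xi_1)\circ(a_2+\xi_2)=\phi(\xi_1,\xi_2,\cdot)\in A .
\]
All double brackets vanish and the form is invariant, so $E$ is a Courant algebroid, and $A$ is Dirac.

Suppose that $p$ has fibres of dimension $m<r$, and that $L$ is a Dirac complement of $p^!A=p^*A\oplus V$. Restrict all bundles to $M$ by means of the section. For $\xi\in A^*$, the complement $L$ contains a unique element of the form $(a+\xi,v(\xi),0)$ with $a\in A$. This defines a bundle map $v:A^*\to V$. By Lemma \ref{lem:pointwise},
\begin{equation}\label{eq:kernel}
\phi(\xi_1,\xi_2,\xi_3)=0\qquad\text{whenever }\xi_1,\xi_2,\xi_3\in\ker v .
\end{equation}

Let $S=\R P^{2m}\times\R P^m$. Let $\lambda_1,\lambda_2$ be the tautological line bundles of the factors, with first Stiefel--Whitney classes $x,y$, and put
\[
C=\lambda_1\oplus\lambda_2\oplus(\lambda_1\otimes\lambda_2).
\]
This bundle is orientable, and $w_3(C)=xy(x+y)$. Since $\dim S<3r$, the bundle $C\oplus\R^{r-3}$ is induced from $\gamma$ by a map $S\to\mathrm{Gr}_r(\R^{4r})$. A nowhere zero section of $\bigwedge^3C$ lifts this map to a map $g:S\to M$, for which $g^*\phi$ is that section.

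By (\ref{eq:kernel}), the restriction of $g^*v$ to the summand $C^*$ is nonzero at every point. So $C\otimes g^*V$ has a nowhere zero section. This is absurd if $m=0$, and otherwise it implies $w_{3m}(C\otimes g^*V)=0$.

On the other hand, $M$ deformation retracts to the Grassmannian and $w_1(g^*A)=0$, so Lemma \ref{lem:SW} gives $w(g^*V)=1$. The classes of a tensor product are universal polynomials in those of the factors. We may therefore compute as if $g^*V$ were trivial:
\[
w_{3m}(C\otimes g^*V)=w_3(C)^m=x^my^m(x+y)^m=x^{2m}y^m\ne0 .
\]
This is a contradiction.
\end{proof}

\begin{rem}
Take $S$ itself as the base, with $A=C$ and $\phi$ nowhere zero. The same argument shows that $A\times T\R^m$ has no Dirac complement, although $r=3$. Here $n=3m$. Thus a term linear in $n$ is unavoidable in Theorem \ref{thm:pullback}(2). We do not claim that its coefficient is optimal.
\end{rem}

Finally, the Dirac structure in Theorem \ref{thm:pullback} cannot be replaced by a mere Lagrangian subbundle.

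\begin{example}\label{eg:proto}
Let $M$ be a point and $E=\mathfrak{so}(3)\oplus\R^3$, with a positive definite invariant form on the first summand and a negative definite form on the abelian second summand. The signature is $(3,3)$, so $E$ is the double of a proto-bialgebroid. It has no Lagrangian subalgebra, since one would project isomorphically onto both summands.

Suppose that $L\subset E\times\TT P$ were a Dirac structure, for some nonempty manifold $P$, and let $x\in P$. The space $\{e:(e,0,\alpha)\in L_x\text{ for some }\alpha\}$ is the reduction of $L_x$ by the coisotropic subspace $E\oplus T_x^*P$, so it is Lagrangian in $E$. By Lemma \ref{lem:pointwise} it would be a subalgebra. Hence no pullback of $E$ is the double of a Lie bialgebroid, or even of a quasi-Lie bialgebroid.
\end{example}

\end{document}
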